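\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\tI}{\widetilde{I}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Hilb}{\mathrm{Hilb}}
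\newcommand{\Fact}{\mathrm{Fact}}
\newcommand{\bw}{{\textstyle\bigwedge}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{Syzygies of the modular and integral transfer ideals of all symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be a prime and write $n=qp+r$ with $0\le r<p$. We construct an explicit $\GL_{p-1}$-equivariant minimal free resolution of the image of the transfer of $S_n$ over $\FF_p$, for every $n$. Its Betti numbers were previously known for $q\le 2$. We then determine all graded Betti numbers of the image of the transfer over $\ZZ_{(p)}$, or equivalently of the cofixed space of $S_n$ over $\FF_p$. The generating function of the total Betti numbers factors according to the base $p$ digits of $n$. As a consequence, we prove Pevzner's stability conjecture in its original, integral form.
\end{abstract}

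\maketitle

\section{Introduction}

Let $S_n$ permute the variables of $R=\kk[x_1,\ldots,x_n]$, where $\kk$ is a commutative ring. The \emph{transfer} $\Tr(h)=\sum_{g\in S_n}g\cdot h$ is linear over the invariant ring $\kk[e_1,\ldots,e_n]$, so its image is an ideal of that ring. Fix a prime $p$ and write $n=qp+r$ with $0\le r<p$. We denote the image by $I_n$ when $\kk=\FF_p$ and by $\tI_n$ when $\kk=\ZZ_{(p)}$. The ideal $\tI_n$ is isomorphic to the \emph{cofixed space} $R_{S_n}$, the largest quotient of $R$ with trivial action. Hence $M_n:=\tI_n/p\tI_n$ is the cofixed space over $\FF_p$. It has $I_n$ as a quotient, and the two differ once $n\ge p$.

Pevzner \cite{P} resolved these modules for $n<2p$. She conjectured that the Betti numbers of $\tI_n$, with degrees taken mod $p$, depend only on $q$ \cite[Conj 1.2]{P}. Derksen and Pevzner \cite{DP} proved the corresponding statement for $I_n$ by writing it as an elimination ideal. They also conjectured a determinantal description of $I_n$. For $q=2$ they proved it and found the Betti numbers of $I_n$ by resolving its associated graded ideal. The determinantal conjecture can be deduced from earlier work of Conner, Micha{\l}ek, Schindler and Szendr\H{o}i \cite{CMSS} on resultant ideals, by making one of their polynomials monic. That work gives a Gr\"obner basis, but not minimal generators or syzygies.

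Here we find the graded Betti numbers of both ideals for all $n$ and $p$. Put
$$\phi=\frac{(1+x)^{p-1}-1}{x}.$$
Theorem \ref{thm: resolution} gives an explicit equivariant minimal free resolution of $I_n$ itself, from which
$$\sum_i\beta_i(I_n)\,x^i=\phi^{\,q}.$$
For the integral ideal, let $n=\sum_j n_jp^j$ be the base $p$ expansion. Theorem \ref{thm: integral} shows that
\begin{equation}\label{eq: digits}
\sum_i\beta_i(\tI_n)\,x^i=\prod_j Z_j^{\,n_j},\qquad\text{where}\quad Z_0=1,\quad Z_{j+1}=Z_j^{\,p}+\phi\cdot(1+x)^{p^{j+1}-p+1}.
\end{equation}
The same theorem gives a recursion for the graded Betti numbers and proves Pevzner's conjecture. We do not write down the differentials in the resolution of $\tI_n$.

\subsection{Outline of paper}
Section \ref{sec: setup} recalls the elimination ideal and computes its generic fiber. In Section \ref{sec: resolution} we resolve it by a quotient of a Koszul complex. Section \ref{sec: consequences} reads off Betti numbers, minimal generators and initial ideals. Section \ref{sec: induced} computes the syzygies of two kinds of induced modules. In Section \ref{sec: splitting} we split the cofixed space into such modules, and in Section \ref{sec: integral} we combine these results to treat $\tI_n$.

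\section{The elimination ideal and its generic fiber}\label{sec: setup}

In Sections \ref{sec: setup}--\ref{sec: induced}, $\kk$ is any field and $p\ge2$ is any integer. Let $m=p-1$ and $S=\Lambda_n=\kk[e_1,\ldots,e_n]$, with $\deg e_i=i$ and $e_0=1$. Put $F(T)=\sum_{i} e_iT^{n-i}$ and
$$f_i(t)=e_it^{d}+e_{p+i}t^{d-1}+\cdots+e_{dp+i},\qquad d=\lfloor (n-i)/p\rfloor,\quad 0\le i<p.$$
Define
$$N_n=S[\tau]/\langle f_0(\tau),\ldots,f_{p-1}(\tau)\rangle,\qquad I_n=\ker(S\to N_n).$$
For $\kk=\FF_p$ with $p$ prime, this $I_n$ is the image of the transfer \cite[Thm 2.2]{DP}; Corollary \ref{cor: ideal} includes another proof. If $n<p$, then $N_n=0$ and $I_n=S$.

The $f_i(\tau)$ are the coefficients of the remainder of $F$ modulo $T^p-\tau$. Thus $N_n$ is the universal $S$-algebra with a factorization $F=(T^p-\tau)G$. For $n\ge p$ it is the polynomial ring on $\tau$ and the coefficients of the monic polynomial $G$.

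\begin{notation}\label{not: coordinates}
Let $f=f_0$, which is monic of degree $q$, and let $A=\kk[e_p,e_{2p},\ldots,e_{qp}]$. As in \cite[\S3]{DP}, replace the other $f_i$ by their remainders modulo $f$:
$$(g_1,\ldots,g_m)=(f_{r+1},\ldots,f_{p-1},\ f_1-e_1f,\ldots,f_r-e_rf),\qquad g_i=\sum_{k=0}^{q-1}y_{km+i}\,t^{q-1-k}.$$
Then $S=\kk[e_1,\ldots,e_r]\otimes A[y]$, where $y=(y_1,\ldots,y_{qm})$. The degrees $\nu_c=\deg y_c$ are the integers in $(r,n]$ not divisible by $p$, in increasing order. They satisfy $\nu_{c+m}=\nu_c+p$. We give $t$ degree $p$. We also use the \emph{$y$-degree}, in which each $y_c$ has degree $1$ while $A$ and $e_1,\ldots,e_r$ have degree $0$.

For a finitely generated graded $S$-module $C$, put $P(C)=\sum_{i,d}\dim\Tor^S_i(C,\kk)_d\,x^iz^d$. We write $w=z^p$, $(z)_k=\prod_{i=1}^k(1-z^i)$ and $[q]=\{1,\ldots,q\}$. Gaussian binomial coefficients are denoted by $\qb{q}{l}_w$.
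\end{notation}

Suppose $q\ge1$. Let $I$ be the kernel of $A[y]\to A[y,\tau]/\langle f(\tau),g_1(\tau),\ldots,g_m(\tau)\rangle$, so that $I_n=IS$. Embed $A$ in $K=\kk(t_1,\ldots,t_q)$ by $f=\prod_j(t-t_j)$. Let
$$\pp_j=\langle g_1(t_j),\ldots,g_m(t_j)\rangle,$$
viewed in $K[y]$ or in $S_K=S\otimes_AK$. The $qm$ elements $g_i(t_j)$ form a basis of the linear forms of $K[y]$, and $N_n\otimes_AK=\prod_jS_K/\pp_j$. Since $N_n$ is a domain and this product is nonzero, $N_n$ is torsion-free over $A$. Therefore
\begin{equation}\label{eq: generic}
I\otimes_AK=\pp_1\cap\cdots\cap\pp_q=\pp_1\cdots\pp_q,\qquad I=A[y]\cap(I\otimes_AK).
\end{equation}

We will need the following exchange argument, versions of which appear in \cite{CMSS} and \cite[\S5]{DP}.

\begin{lemma}\label{lem: diagonal}
Let variables $X_i$ be indexed by an interval of integers, with $X_i=0$ outside it. Let $\alpha_1<\cdots<\alpha_\ell$ and $\beta_1<\cdots<\beta_\ell$. If the diagonal term of $\det(X_{\beta_k-\alpha_s})$ is nonzero, then it is the reverse lexicographic leading term. This remains true if the first variable is set to $1$.
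\end{lemma}

\begin{proof}
Any other nonzero term uses entries in positions $(s,k')$ and $(s',k)$ with $s<s'$ and $k<k'$. The indices $\beta_k-\alpha_s$ and $\beta_{k'}-\alpha_{s'}$ lie strictly between $\beta_k-\alpha_{s'}$ and $\beta_{k'}-\alpha_s$. So passing to positions $(s,k)$ and $(s',k')$ gives a nonzero, strictly larger term. Repeating this leads to the diagonal.
\end{proof}

\section{Equivariant resolution for all $q$}\label{sec: resolution}

Let $q\ge1$. In this section $m\ge 1$ may be arbitrary, as may the degrees $\nu_c$, subject to $\nu_{c+m}=\nu_c+p$. A bar denotes reduction modulo the ideal $A_+$ of positive degree elements of $A$.

\begin{construction}\label{const}
Let $V$ have basis $\mathbf v_1,\ldots,\mathbf v_m$, let $B=A[t]/\langle f\rangle$, and let $E=V\otimes B$. Then $E$ has the $A$-basis $\theta_{km+i}=\mathbf v_i\otimes t^k$ for $0\le k<q$, and we set $\deg\theta_c=\nu_c$. Let $U_j\subseteq\bw^j_AE$ be spanned by the coefficients of $1,T,\ldots,T^{q-1}$ in the elements
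\begin{equation}\label{eq: relations}
(T-t)\omega_1\wedge\cdots\wedge(T-t)\omega_j\ \in\ A[T]/\langle f(T)\rangle\otimes_A\bw^jE,\qquad \omega_1,\ldots,\omega_j\in E.
\end{equation}
Put $W_j=\bw^jE/U_j$, $U=\bigoplus U_j$ and $W=\bigoplus W_j$.

Define $\gamma:E\to B[y]$ by $\gamma(\mathbf v_i\otimes h)=hg_i$. Let $\rho:B\to A$ take the coefficient of $t^{q-1}$, and put $\eta=\rho\circ\gamma$. The Koszul differential
$$\partial(\omega_1\wedge\cdots\wedge\omega_j)=\sum_s(-1)^{s-1}\eta(\omega_s)\,\omega_1\wedge\cdots\wedge\widehat{\omega_s}\wedge\cdots\wedge\omega_j$$
sends \eqref{eq: relations} to a combination of elements of the same form. It therefore descends to a complex $\cF$ with terms
$$\cF_i=A[y]\otimes_AW_{q+i},\qquad i\ge0.$$
Finally, let $\pi=\bw^q\gamma:\bw^qE\to\bw^q_{A[y]}B[y]=A[y]$. Its values on the basis are the maximal minors of $\gamma$. All of these maps are equivariant for the action of $\GL(V)$ on $A[y]$ under which the $g_i$ transform like the $\mathbf v_i$.
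\end{construction}

For $c=\{c_1<\cdots<c_j\}\subseteq[qm]$, write $\theta_c=\theta_{c_1}\wedge\cdots\wedge\theta_{c_j}$, $\nu(c)=\sum_s\nu_{c_s}$ and $c_0=0$. Call $c$ \emph{standard} if $j\ge q$ and $c_s-c_{s-1}\le m$ for $1\le s\le q$. Its \emph{head} is $(c_1,\ldots,c_q)$.

Over $K$, the module $E$ splits into the eigenspaces $E_1,\ldots,E_q$ of $t$. Accordingly,
\begin{equation}\label{eq: support}
\bw E\otimes_AK=\bigoplus_{J\subseteq[q]}\Omega_J,\qquad \Omega_J=\bigotimes_{j\in J}\bw^{>0}E_j.
\end{equation}

\begin{lemma}\label{lem: basis}
\begin{enumerate}
\item[(i)] $U\otimes_AK=\bigoplus_{J\ne[q]}\Omega_J$.
\item[(ii)] In $\overline W$, every $\theta_c$ is a linear combination of standard $\theta_{c'}$ with $c'\ge c$ lexicographically.
\item[(iii)] The standard $\theta_c$ form an $A$-basis of $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over $K$, the coefficients of \eqref{eq: relations} have the same span as its values at $T=t_1,\ldots,t_q$. The values at $t_j$ span $\bw(\bigoplus_{k\ne j}E_k)$. This gives (i).

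Modulo $A_+$ we have $f=t^q$ and $t\theta_a=\theta_{a+m}$, where $\theta_a=0$ for $a>qm$. If $j<q$, the coefficient of $T^j$ in \eqref{eq: relations} shows that $\overline W_j=0$. Now let $j\ge q$, and suppose $c_s-c_{s-1}>m$ for some $s\le q$. The sequence
$$c^-=(c_1,\ldots,c_{s-1},c_s-m,\ldots,c_j-m)$$
is positive and strictly increasing. Take $\omega_k=\theta_{c^-_k}$ in \eqref{eq: relations}. Up to sign, the coefficient of $T^{s-1}$ is the sum of the wedges obtained by adding $m$ to the entries of $c^-$ in a set $D$ of $j-s+1$ positions. The set $D=\{s,\ldots,j\}$ gives $\theta_c$. Any other $D$ has least element $k<s$. The resulting sequence begins with $c_1,\ldots,c_{k-1}$, and all its other entries exceed $c_k$. So its wedge is zero or is $\pm\theta_{c'}$ with $c'>c$. Descending induction proves (ii).

By Nakayama's lemma the standard $\theta_c$ generate $W$. Counting them by size gives
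$$x^q\sum_{\text{heads }h}(1+x)^{qm-h_q}=x^q\Big(\sum_{\delta=1}^m(1+x)^{m-\delta}\Big)^q=\big((1+x)^m-1\big)^q.$$
By (i), this also counts the dimensions of the spaces $W_j\otimes_AK$. Hence the generators are independent.
\end{proof}

\begin{thm}\label{thm: resolution}
The map $\pi$ induces a $\GL(V)$-equivariant minimal free resolution $\cF\to I$, and $A[y]/I$ is free over $A$. The module $\cF_i$ has a basis indexed by the standard sets $c$ of size $q+i$. The basis element $\theta_c$ has $y$-degree $q+i$ and degree $p\binom q2+\nu(c)$ in the resolution. In particular, $S\otimes_{A[y]}\cF$ is a minimal free resolution of $I_n$.
\end{thm}

\begin{proof}
Over $K$, the map $\gamma$ sends $E_j$ into the $j^{\text{th}}$ factor of $B\otimes_AK[y]=K[y]^q$. So $\pi$ kills $\Omega_J$ for $J\ne[q]$, and its values on $\Omega_{[q]}$ generate $\pp_1\cdots\pp_q$. By Lemma \ref{lem: basis}(i) and \eqref{eq: generic}, $\pi$ induces a map $\cF_0\to I$ which becomes surjective over $K$. Since $\eta$ is a row of $\gamma$, the composite $\pi\partial$ is the expansion of a determinant with a repeated row. Hence $\pi\partial=0$.

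We next show that $\overline\cF$ is acyclic. Here $\eta(\theta_a)=y_a$, so
$$\partial\theta_c=\sum_s(-1)^{s-1}y_{c_s}\theta_{c\setminus c_s}.$$
Let $c$ be standard of size greater than $q$. For $s>q$, the set $c\setminus c_s$ is standard with the same head as $c$. For $s\le q$, its first $q$ entries form a lexicographically larger sequence, and by Lemma \ref{lem: basis}(ii) this persists when $\theta_{c\setminus c_s}$ is rewritten in the standard basis. Thus the lexicographic order on heads filters $\overline\cF$ by subcomplexes. Up to sign, the quotient belonging to a head $h$ is the Koszul complex on the variables $y_a$ with $a>h_q$. It follows that $\overline\cF$ is acyclic, and that $H_0(\overline\cF)$ has the $\kk$-basis
\begin{equation}\label{eq: H0}
\{\mu\,\theta_h:\ h\text{ a head},\ \mu\text{ a monomial in }y_1,\ldots,y_{h_q}\}.
\end{equation}

The coefficient of $t^{s-1}$ in $\overline\gamma(\theta_a)$ is $y_{a+(q-s)m}$, read as $0$ if the index exceeds $qm$. For a head $h$, the numbers $d_s=h_s+(q-s)m$ satisfy $qm\ge d_1\ge\cdots\ge d_q=h_q$. By Lemma \ref{lem: diagonal}, the leading monomial of $\overline\pi(\mu\theta_h)$ is $\mu\,y_{d_1}\cdots y_{d_q}$. Its $q$ largest indices, counted with multiplicity, are $d_1,\ldots,d_q$, so it determines $h$ and $\mu$. Hence $\overline\pi$ is injective on $H_0(\overline\cF)$. The same formula shows that $\pi$ raises degrees by $p\binom q2$.

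In each $y$-degree, $\cF\to A[y]$ is therefore a finite complex of finitely generated graded free $A$-modules whose reduction has homology only at the last term. Such a complex is the direct sum of a split exact complex and a free module in the last position. So $\cF$ resolves the ideal $\operatorname{im}\pi$, and $A[y]/\operatorname{im}\pi$ is free over $A$. Its submodule $I/\operatorname{im}\pi$ vanishes over $K$, hence is zero. Finally, $\partial$ is linear in $y$, so the resolution is minimal.
\end{proof}

\begin{remark}
The leading monomials $y_{d_1}\cdots y_{d_q}$ generate a stable ideal when the variables are read in reverse order. The filtration above is modeled on the resolution of stable ideals by Eliahou and Kervaire \cite{EK}.
\end{remark}

\section{Betti numbers, generators and initial terms}\label{sec: consequences}

\begin{lemma}\label{lem: count}
In the setting of Section \ref{sec: resolution},
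$$w^{\binom q2}\sum_{c\ \mathrm{standard}}x^{|c|}z^{\nu(c)}=\sum_{l=0}^q(-1)^{q-l}w^{\binom l2}\qb{q}{l}_w\ \prod_{a=(q-l)m+1}^{qm}(1+xz^{\nu_a}).$$
\end{lemma}

\begin{proof}
Fix $j$. Let $\Phi_{l,k}$ be the sum of $z^{\nu(c)}$ over the $j$-subsets $c\subseteq[km]$ with $c_s-c_{s-1}\le m$ for $s\le l$, and set $\Phi_{l,k}=0$ if $l>j$. For $l<k\le q$ we have
$$\Phi_{l+1,k}=\Phi_{l,k}-w^{j-l}\Phi_{l,k-1}.$$
If $l<j$, this follows by subtracting $m$ from the last $j-l$ entries of each set with $c_{l+1}-c_l>m$. If $l=j$, it holds because $c_j\le jm\le(k-1)m$. If $l>j$, it is trivial. Iterating and applying the $w$-binomial theorem gives
$$\Phi_{q,q}=\sum_{k=0}^q(-1)^kw^{\binom k2-k(q-1)}\qb{q}{k}_w\,w^{kj}\Phi_{0,q-k}.$$
Now $w^{kj}\Phi_{0,q-k}$ is the coefficient of $x^j$ in $\prod_{a>km}(1+xz^{\nu_a})$, and $\binom q2+\binom k2-k(q-1)=\binom{q-k}2$.
\end{proof}

Return to Notation \ref{not: coordinates}. For $0\le l,d\le q$, define
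$$\kappa_{n,l}=\prod_{\substack{n-pl<\nu\le n\\ p\,\nmid\,\nu}}(1+xz^\nu),\qquad \Psi_{n,d}=x^{-d}\sum_{l=0}^d(-1)^{d-l}w^{\binom l2}\qb{d}{l}_w\kappa_{n,l}.$$

\begin{cor}\label{cor: betti}
We have $P(I_n)=\Psi_{n,q}$, which equals $\phi^q$ at $z=1$. Thus $I_n$ has $(p-1)^q$ minimal generators and projective dimension $q(p-2)$. Moreover,
\begin{equation}\label{eq: hilb}
\Hilb(I_n)=\sum_{l=0}^q\frac{(-1)^lw^{\binom l2}}{(w)_l\,(z)_{n-pl}}.
\end{equation}
\end{cor}

\begin{proof}
The case $q=0$ is trivial. Otherwise, combine Theorem \ref{thm: resolution} with Lemma \ref{lem: count}. For \eqref{eq: hilb}, set $x=-1$ and use
\begin{equation}\label{eq: kappa}
\frac{1}{(z)_n}\qb{q}{l}_w\kappa_{n,l}\big|_{x=-1}=\frac1{(w)_l\,(z)_{n-pl}}.\qedhere
\end{equation}
\end{proof}

\begin{cor}\label{cor: ideal}
Let $n\ge p$.
\begin{enumerate}
\item[(i)] The minors $\pi(\theta_h)$, where $h$ runs over the heads, minimally generate $I_n$. For $r=0$, the ideal $I_n$ is the ideal of maximal minors of the matrix whose columns are the coefficient vectors of $t^kf_0$ $(0\le k\le q-2)$ and $t^kf_i$ $(0\le k\le q-1,\ i\ge1)$. This is \cite[Conj 4.2]{DP}.
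\item[(ii)] For $r=0$, the ideal of lowest degree forms of $I_n$ in the standard grading has the linear resolution $A\otimes_\kk\overline\cF$.
\item[(iii)] For the grevlex order with $\deg e_i=i$, the initial ideal of $I_n$ is
$$L=\bigcap_{j=1}^{n-p+1}\langle e_j,\ldots,e_{j+p-2}\rangle.$$
\item[(iv)] If $p$ is prime and $\kk=\FF_p$, then $I_n$ is the image of the transfer.
\end{enumerate}
\end{cor}

\begin{proof}
The first claim of (i) is part of Theorem \ref{thm: resolution}. The matrix in (i) and the map $\gamma$ both present $N_n$ over $S$, so they have the same ideal of maximal minors.

For (ii), the images under $\pi$ of the elements \eqref{eq: H0} form an $A$-basis of $I$. Their lowest forms $\overline\pi(\mu\theta_h)$ are linearly independent over $A$. Hence the lowest form of any element of $I$ lies in the ideal generated by the $\overline\pi(\theta_h)$, which $A\otimes_\kk\overline\cF$ resolves.

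By Euler's identities, \eqref{eq: hilb} is the coefficient of $X^n$ in $\prod_{k\ge0}(1-X^pw^k)/(1-Xz^k)$. It therefore counts, by size, the sequences $\lambda_1\ge\cdots\ge\lambda_n\ge0$ in which no value occurs $p$ times. Conjugation of partitions matches these with the monomials of $L$. So for (iii) it suffices to show that $L$ lies in the initial ideal.

The ideal $L$ is generated by the products $e_{i_1}\cdots e_{i_\ell}$ where $0<i_1<\cdots<i_\ell<n$ and consecutive terms of this chain differ by at most $p-1$. By Lemma \ref{lem: diagonal}, such a product is the leading term of $\det(e_{i_s+p(k-s)})_{1\le k,s\le\ell}$. Since $i_s-ps<0$ and $i_s+p(\ell+1-s)>n$, each column contains all the coefficients of one $f_i$. Thus the row vector $(\tau^{\ell-1},\ldots,\tau,1)$ annihilates the matrix over $N_n$, and the determinant lies in $I_n$.

For (iv), the substitution $\tau=-s^p$, $G=\prod_{i>p}(T+x_i)$ embeds $N_n$ in $\FF_p[s,x_{p+1},\ldots,x_n]$. So $I_n$ consists of the symmetric polynomials that vanish when $x_1=\cdots=x_p$, and it contains all transfers. The image of the transfer has as a basis the $\Tr(x^\lambda)$ with no value occurring $p$ times in $\lambda$. The Hilbert series agree, so the ideals are equal.
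\end{proof}

\begin{example}
For $p=3$ and $n=9$, the Betti numbers of $I_9$ are $8,12,6,1$. Here $(\nu_1,\ldots,\nu_6)=(1,2,4,5,7,8)$, and the eight heads give generators of degrees $16,17,19,20,21,22,23,24$.
\end{example}

\begin{remark}
In characteristic $0$, Construction \ref{const} gives $\overline W_j=(V^{\otimes j}\otimes\mathrm{sgn}\otimes R_{j,q})_{S_j}$, where
$$R_{j,q}=\kk[x_1,\ldots,x_j]/\langle x_1^q,\ldots,x_j^q,e_j,\ldots,e_{j-q+1}\rangle$$
is the generalized coinvariant algebra of Haglund, Rhoades and Shimozono. Their formula for its graded Frobenius series \cite[\S6]{HRS} shows that $\overline W_j$ has $\GL(V)$-character
$$\sum_{\mathsf T\in\mathrm{SYT}(j)}w^{\mathrm{maj}(\mathsf T)}\qb{j-\mathrm{des}(\mathsf T)-1}{j-q}_w\,s_{\mathrm{shape}(\mathsf T)'},$$
where $w$ records the degree in $t$. The standard $\theta_c$ form a weight basis over every field, so this character formula holds in every characteristic.
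\end{remark}

\section{Syzygies of induced modules}\label{sec: induced}

\begin{defn}
Let $C$ and $C'$ be finitely generated graded modules over $\Lambda_a$ and $\Lambda_b$, whose generic monic polynomials we call $F_a$ and $F_b$.
\begin{enumerate}
\item[(i)] $C\boxtimes C'$ is $C\otimes_\kk C'$, viewed as a $\Lambda_{a+b}$-module via $F=F_a(T)F_b(T)$.
\item[(ii)] $C\star C'$ is $C\otimes_\kk C'$, viewed as a $\Lambda_{pa+b}$-module via $F=F_a(T^p)F_b(T)$. Here the degrees in $C$ are multiplied by $p$.
\end{enumerate}
A graded $\Lambda_n$-module is \emph{tame} if it has a graded free resolution whose differentials have entries in $\langle y_1,\ldots,y_{qm}\rangle$.
\end{defn}

Note that $(C\star C')\boxtimes C''=C\star(C'\boxtimes C'')$.

For $0\le l\le q$, let $A_l=\kk[u,v]$ be the polynomial ring on the coefficients of monic polynomials $u(t)$ and $v(t)$ of degrees $l$ and $q-l$. Via $f=uv$, it is free over $A$ of graded rank $\qb{q}{l}_w$. Put $S^{(l)}=S\otimes_AA_l$.

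\begin{prop}\label{prop: star}
Let $C$ be a finitely generated graded $\Lambda_l$-module, and let $C'$ be a tame $\Lambda_{n-pl}$-module. Then
$$P(C\star C')=\kappa_{n,l}\cdot P(C')\cdot P(C\boxtimes\Lambda_{q-l})(x,z^p).$$
\end{prop}

\begin{proof}
Over $S^{(l)}$, write $g_i=ug_i'+g_i''$ with $\deg_tg_i''<l$. The coefficients $y'$ of the $g_i'$ and $y''$ of the $g_i''$ together form a basis of the $A_l$-span of $y$. Hence
$$S^{(l)}=\kk[u]\otimes\kk[e_1,\ldots,e_r,v,y']\otimes\kk[y''].$$
Identify the first factor with $\Lambda_l$. Identify the second with $\Lambda_{n-pl}$, letting $v$ and $g_i'$ play the roles of $f$ and $g_i$. Multiplying a monic polynomial by $u(T^p)$ fixes its $e_1,\ldots,e_r$ and multiplies its $f$ and $g_i$ by $u$. So $S\to S^{(l)}/\langle y''\rangle$ is the ring map that defines $\star$.

Form the tensor product of a free resolution of $C$, a tame resolution of $C'$, and the Koszul complex on $y''$. It resolves $C\star C'$ by modules that are free over $S^{(l)}$, hence over $S$. After applying $-\otimes_S\kk$, the differentials of the last two factors vanish. These factors contribute $P(C')$ and $\kappa_{n,l}$, since the $y''$ have degrees $\nu_c$ for $c>(q-l)m$. The first factor computes $\Tor^A(C\otimes\kk[v],\kk)$, and $A$ is $\Lambda_q$ with degrees multiplied by $p$.
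\end{proof}

To apply this repeatedly, we need a supply of tame modules. With a new variable $Y$, define
$$D_k=\prod_{i=0}^{r+kp-1}(1+Yz^i),\qquad \Theta_s=\sum_{k=0}^s(-1)^{s-k}w^{\binom{s-k}2}\qb{s}{k}_wD_k.$$
By $w$-binomial inversion, $\sum_s\qb{d}{s}_w\Theta_s=D_d$.

\begin{prop}\label{prop: tame}
The $\Lambda_n$-modules $I_{n-b}\boxtimes\Lambda_b$ are tame for $0\le b\le n$, and
$$\sum_{b=0}^nz^{\binom b2}P(I_{n-b}\boxtimes\Lambda_b)\,Y^b=\sum_{s=0}^q\qb{q}{s}_w\Theta_s\,\Psi_{n,q-s}.$$
\end{prop}

\begin{proof}
If $q=0$, the modules are free of graded rank $\qb{n}{b}_z$ and the formula is the $z$-binomial theorem. Assume $q\ge1$, and write $N=N_n$.

\emph{Step 1: exterior powers.} Let $H$ be a monic polynomial of degree $d$ over a ring $Q$. Let $\Fact_b(H)$ be the universal $Q$-algebra over which $H$ has a monic factor $F_b$ of degree $b$; it is zero if $b>d$. Reduction modulo $F_b$ gives an isomorphism of $Q$-modules
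$$\bw^b_Q\big(Q[T]/\langle H\rangle\big)\longrightarrow\bw^b_{\Fact_b(H)}\big(\Fact_b(H)[T]/\langle F_b\rangle\big)=\Fact_b(H)$$
(compare \cite{LT}). Indeed, it suffices to treat generic $H$. There the wedges of powers of $T$ map, up to sign, to the Schur polynomials in the roots of $F_b$ whose shapes fit in a $b\times(d-b)$ box, and these form a basis. The isomorphism lowers degrees by $\binom b2$.

Apply this to $F$ over $S$, and to $G=F/(T^p-\tau)$ over $N$. The natural map $\Fact_b(F)\to\Fact_b(G)$ is the map $\Lambda_{n-b}\otimes\Lambda_b\to N_{n-b}\otimes\Lambda_b$. Hence
$$\cY:=\ker\Big(\bw_S\big(S[T]/\langle F\rangle\big)\to\bw_N\big(N[T]/\langle G\rangle\big)\Big)\ \cong\ \bigoplus_b(I_{n-b}\boxtimes\Lambda_b)\big(-\tbinom b2\big).$$
We let $Y$ record the exterior degree $b$.

\emph{Step 2: a change of basis.} For $0\le i<p$, divide $T^iF$ by $T^p-\tau$ over the ring $S[\tau]/\langle f(\tau)\rangle$. Write the quotient as $\sum_{k=0}^{q-1}G_{i,k}\tau^k$ with $G_{i,k}\in S[T]$. Then $G_{i,k}$ is homogeneous and congruent to $T^{n+i-p(k+1)}$ modulo $S_+$. So $1,\ldots,T^{r-1}$ and the $G_{i,k}$ form a basis of $S[T]/\langle F\rangle$. Over $N$ the quotient is $T^iG$, and these $p$ elements span the kernel of $N[T]/\langle F\rangle\to N[T]/\langle G\rangle$.

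Similarly, write $f(t)/(t-\tau)=\sum_{k=0}^{q-1}f^{(k)}(t)\tau^k$, where $f^{(k)}\in A[t]$ is monic of degree $q-1-k$. Send $G_{i,k}$ to $f^{(k)}$ in the $i^{\text{th}}$ copy of $B$, whose generator is given degree $r+i$. This gives a graded isomorphism
$$S[T]/\langle F\rangle\cong S\otimes_A(A^r\oplus B^p),$$
under which $T^iG$ becomes $f(t)/(t-\tau)$ in the $i^{\text{th}}$ copy.

Let $\Omega=\bw_A(A^r\oplus B^p)$. Decompose $\Omega\otimes_AK=\bigoplus_J\Omega_J$ as in \eqref{eq: support}, now including the factor $\bw K^r$ in each $\Omega_J$. In the factor $S_K/\pp_j$ of $N\otimes_AK$ we have $\tau=t_j$. There the elements $T^iG$ span the $t_j$-eigenspace, so they generate the ideal spanned by the $\Omega_J$ with $j\in J$. As $N$ is torsion-free over $A$, we obtain
\begin{equation}\label{eq: Y}
\cY=(S\otimes_A\Omega)\ \cap\ \bigoplus_{J\subseteq[q]}\Big(\bigcap_{j\notin J}\pp_j\Big)\otimes_K\Omega_J.
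\end{equation}
In particular, $\cY$ is graded by $y$-degree.

\emph{Step 3: two auxiliary modules.} Fix $0\le s\le q$, and embed $A_s$ in $K$ by $u=\prod_{j\le s}(t-t_j)$ and $v=\prod_{j>s}(t-t_j)$.

First, let $I(v)=S^{(s)}\cap\bigcap_{j>s}\pp_j$, which is $S^{(q)}$ if $s=q$. For $s<q$, the ring $S^{(s)}$ is a polynomial ring over the subring generated by the coefficients of $v$ and of the remainders $g_i\bmod v$. The latter have degrees $\nu_{sm+1},\ldots,\nu_{qm}$. Apply Theorem \ref{thm: resolution} to this subring. The extension to $S^{(s)}$ of its ideal $I$ has an $A_s$-free quotient, so it equals $I(v)$ by \eqref{eq: generic}. Hence $I(v)$ has an $S$-free resolution whose $i^{\text{th}}$ term is generated in $y$-degree $q-s+i$. By Lemma \ref{lem: count},
$$P(I(v))=\qb{q}{s}_w\Psi_{n,q-s}.$$

Second, let $E'=(A_s[t]/\langle u\rangle)^p$ and $\Omega(u)=\bw(A_s^r\oplus E')$. Then $\Omega(u)\otimes_{A_s}K=\bigoplus_{J\subseteq[s]}\Omega_J$. We claim that $\Omega^\circ(u)=\Omega(u)\cap\Omega_{[s]}$ is a free direct summand of graded rank $\Theta_s$. This is clear for $s=0$. For $s\ge1$, apply Construction \ref{const} to $u$ with $\dim V=p$. The basis of $E'$ has degrees $r,\ldots,r+sp-1$.

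Pair the $i^{\text{th}}$ and $(p-1-i)^{\text{th}}$ copies of $A_s[t]/\langle u\rangle$ by taking the coefficient of $t^{s-1}$ in the product. This is a perfect pairing on $E'$, matching degrees that sum to $\delta=2r+sp-1$. Distinct eigenspaces of $t$ are orthogonal. By Lemma \ref{lem: basis}, $\Omega^\circ(u)=\bw A_s^r\otimes U^\perp$ for the induced pairing on $\bw E'$, and $U^\perp$ is a free direct summand dual to $W$. To find its graded rank, divide the identity of Lemma \ref{lem: count} (with $s$ for $q$) by $w^{\binom s2}$, replace $z$ by $z^{-1}$, and put $x=Yz^\delta$. Since
$$\qb{s}{l}_{w^{-1}}=w^{-l(s-l)}\qb{s}{l}_w\qquad\text{and}\qquad \tbinom s2-\tbinom l2-l(s-l)=\tbinom{s-l}2,$$
the result is $\Theta_s/D_0$. This proves the claim.

\emph{Step 4: a filtration.} Let $\cY^s\subseteq\cY$ consist of the elements whose components with $|J|<s$ vanish. Then $\cY^0=\cY$ and $\cY^{q+1}=0$. Reduction modulo $u$ gives a map $S\otimes_A\Omega\to S^{(s)}\otimes_{A_s}\Omega(u)$, which on $\cY^s$ extracts the $[s]$-component. Permutations of the $t_j$ fix $\cY$ pointwise and act transitively on the components with $|J|=s$. So the kernel on $\cY^s$ is $\cY^{s+1}$. By \eqref{eq: Y}, we get homogeneous $S$-linear injections
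\begin{equation}\label{eq: inj}
\cY^s/\cY^{s+1}\hookrightarrow I(v)\otimes_{A_s}\Omega^\circ(u).
\end{equation}

We compare Hilbert series. Use $\qb{q}{s}_w\qb{q-s}{l}_w=\qb{q}{l}_w\qb{q-l}{s}_w$, the inversion formula for $\Theta_s$, and \eqref{eq: kappa}. The targets have total Hilbert series
$$\frac1{(z)_n}\sum_s\qb{q}{s}_w\Theta_s\,\Psi_{n,q-s}\big|_{x=-1}=\sum_{l=0}^q\frac{(-1)^lw^{\binom l2}D_{q-l}}{(w)_l\,(z)_{n-pl}}.$$
The coefficient of $Y^b$ in $D_{q-l}$ is $z^{\binom b2}\qb{n-pl}{b}_z$. By \eqref{eq: hilb}, the coefficient of $Y^b$ in the sum is thus $z^{\binom b2}\Hilb(I_{n-b})/(z)_b$. By Step 1 this is the Hilbert series of $\cY$ in exterior degree $b$. Hence every map \eqref{eq: inj} is an isomorphism.

\emph{Step 5: the resolution.} By the horseshoe lemma, the resolutions of the quotients $\cY^s/\cY^{s+1}$ assemble into a resolution of $\cY$ that respects all three gradings. Its differential maps the $i^{\text{th}}$ term for $s$ into the $(i-1)^{\text{st}}$ terms for $s'\ge s$. The entries of such a block have $y$-degree
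$$(q-s+i)-(q-s'+i-1)=s'-s+1\ge1.$$
So the resolution is tame, hence minimal, and the formula follows from Step 3.
\end{proof}

\section{Splitting the cofixed space}\label{sec: splitting}

From now on, $p$ is prime and $\kk=\FF_p$. The elements $\Tr(x^\lambda)$ with $\lambda_1\ge\cdots\ge\lambda_n\ge0$ form a $\ZZ_{(p)}$-basis of $\tI_n$. We set $M_0=I_0=\FF_p$.

The next theorem extends the decomposition $M_n\cong I_n\oplus\Lambda_n/I_n$ found in \cite{P} for $p\le n<2p$. Its proof specializes variables along orbits of a root of unity. This specialization and its dual description come from the study of wheel conditions; see \cite{FJMMT}.

\begin{thm}\label{thm: splitting}
There is an isomorphism of graded $\Lambda_n$-modules
$$M_n\cong\bigoplus_{l=0}^qM_l\star I_{n-pl}.$$
\end{thm}

\begin{proof}
Take indeterminates $\xi_0,\xi_1,\ldots$ and put $\xi(s)=\sum_k\xi_ks^k$. For a symmetric polynomial $h$ in $n$ variables, let $\langle\xi_{\lambda_1}\cdots\xi_{\lambda_n},h\rangle$ be the coefficient of $x^\lambda$ in $h$. Then
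$$h(x_1,\ldots,x_n)=\langle\xi(x_1)\cdots\xi(x_n),h\rangle.$$
Write $\omega^{[j]}=\omega^j/j!$. Let $\cD\subset\mathbb Q[\xi]$ be the divided power algebra spanned over $\ZZ_{(p)}$ by the products $\xi^{[\alpha]}=\prod_k\xi_k^{[\alpha_k]}$. Its ideal $\cD_+$ of elements without constant term is closed under $\omega\mapsto\omega^{[j]}$ for $j\ge1$. The $\xi^{[\alpha]}$ with $|\alpha|=n$ are dual to the basis $\Tr(x^\lambda)$ of $\tI_n$, where $\alpha_k$ is the multiplicity of $k$ in $\lambda$.

Let $\zeta$ be a primitive $p^{\text{th}}$ root of unity. The product $\prod_{i=0}^{p-1}\xi(\zeta^is)$ is a series in $s^p$. It has coefficients in $\ZZ[\xi]$ by Galois invariance, and it is congruent to $\sum_k\xi_k^ps^{pk}$ modulo $1-\zeta$. Hence
$$\prod_{i=0}^{p-1}\xi(\zeta^is)=p\sum_k\delta_ks^{pk},\qquad \delta_k=\frac{\xi_k^p}{p}+\epsilon_k\in\cD_+,$$
where $\epsilon_k\in\ZZ[\xi]$ is a form of degree $p$.

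For $h\in\tI_n$, define
$$\psi_l(h)=p^{-l}\,h(s_1,\zeta s_1,\ldots,\zeta^{p-1}s_1,\ \ldots,\ s_l,\zeta s_l,\ldots,\zeta^{p-1}s_l,\ x_1,\ldots,x_{n-pl}).$$
This is a polynomial in the $\sigma_j=s_j^p$ and the $x_i$, symmetric in each set of variables. Expand it in the products $\Tr(\sigma^\mu)\Tr(x^\lambda)$. The coefficient of such a product is $\langle\delta^{[\beta]}\xi^{[\alpha]},h\rangle$, where $\beta$ and $\alpha$ are the multiplicity vectors of $\mu$ and $\lambda$. Since $\delta^{[\beta]}\in\cD$, this coefficient lies in $\ZZ_{(p)}$. So $\psi_l$ maps $\tI_n$ into $\tI_l\otimes\tI_{n-pl}$.

The map $\psi_l$ is linear over the substitution
$$F=\prod_j\big(T^p+(-1)^{p-1}\sigma_j\big)\prod_i(T+x_i),$$
which modulo $p$ is the one defining $\star$. Reducing modulo $p$ and projecting $M_{n-pl}\to I_{n-pl}$, we obtain a homomorphism of graded modules
$$\psi:M_n\to\bigoplus_lM_l\star I_{n-pl}.$$
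Its coordinates are the functionals
\begin{equation}\label{eq: functionals}
\delta^{[\beta]}\xi^{[\alpha]}\in\cD/p\cD,\qquad \alpha_k<p\text{ for all }k,\qquad p|\beta|+|\alpha|=n.
\end{equation}
The bijection $(\beta,\alpha)\mapsto p\beta+\alpha$ shows that the source and target of $\psi$ have the same Hilbert series. It therefore suffices to prove that the elements \eqref{eq: functionals}, for all $n$, span $\cD/p\cD$.

Let $\mathfrak a\subset\cD/p\cD$ be the ideal generated by the $\xi_k$. If all $\alpha_k<p$, then $\xi^{[p\beta+\alpha]}$ is a unit multiple of $\xi^{[p\beta]}\xi^{[\alpha]}$. So the $\xi^{[p\beta]}$ span the quotient by $\mathfrak a$. Each term of $\epsilon_k$ has the form $\xi_i\omega$ with $\omega\in\cD_+$, and $(\xi_i\omega)^{[j]}=\xi_i^j\omega^{[j]}\in\mathfrak a$ for $j\ge1$. The addition formula for divided powers now gives
$$\delta_k^{[j]}\equiv\frac{(pj)!}{p^j\,j!}\,\xi_k^{[pj]}\pmod{\mathfrak a},$$
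and the scalar is a unit of $\ZZ_{(p)}$. Thus the $\delta^{[\beta]}$ span modulo $\mathfrak a$. By induction on $n$, they generate $\cD/p\cD$ as a module over $\FF_p[\xi]$. Since $\xi_k^p=0$ in $\cD/p\cD$, the elements \eqref{eq: functionals} span.
\end{proof}

\section{Syzygies of the integral transfer ideal}\label{sec: integral}

Since $p$ is a nonzerodivisor on $\tI_n$, a minimal graded free resolution of $\tI_n$ over $\ZZ_{(p)}[e_1,\ldots,e_n]$ reduces modulo $p$ to one of $M_n$ over $\Lambda_n$. The two modules thus have the same graded Betti numbers. Put
$$P_{a,b}=P(M_a\boxtimes\Lambda_b),\qquad Q_{a,b}=P(I_a\boxtimes\Lambda_b).$$
Then $P_{n,0}$ records the graded Betti numbers of $\tI_n$, and $Q_{a,b}$ is given in closed form by Proposition \ref{prop: tame}.

\begin{thm}\label{thm: integral}
Let $p$ be any prime.
\begin{enumerate}
\item[(i)] The polynomials $P_{a,b}$ are determined by $P_{0,0}=1$ and, for $a+b=n=qp+r\ge1$,
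$$P_{a,b}(x,z)=\sum_{0\le l\le a/p}\kappa_{n,l}\;Q_{a-pl,\,b}(x,z)\;P_{l,\,q-l}(x,z^p).$$
\item[(ii)] The total Betti numbers of $\tI_n$ and $M_n$ are given by \eqref{eq: digits}.
\item[(iii)] The Betti numbers of $\tI_n$ and $M_n$, with degrees taken modulo $p$, depend only on $q$. That is, \cite[Conj 1.2]{P} holds.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{thm: splitting},
$$M_a\boxtimes\Lambda_b\cong\bigoplus_lM_l\star(I_{a-pl}\boxtimes\Lambda_b).$$
The modules in parentheses are tame by Proposition \ref{prop: tame}, so Proposition \ref{prop: star} gives the formula in (i). The recursion terminates because $q<n$.

At $z=1$ we have $\kappa_{n,l}=(1+x)^{ml}$, $\Psi_{n,d}=\phi^d$ and $\Theta_s=(1+Y)^r((1+Y)^p-1)^s$. Proposition \ref{prop: tame} becomes
$$\sum_{a+b=n}Q_{a,b}(x,1)X^aY^b=(X+Y)^r\big((X+Y)^p+(\phi-1)X^p\big)^q.$$
Let $\cP_n(X,Y)=\sum_{a+b=n}P_{a,b}(x,1)X^aY^b$. Then (i) gives
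$$\cP_n(X,Y)=(X+Y)^r\;\cP_q\big((1+x)^mX^p,\ (X+Y)^p+(\phi-1)X^p\big).$$
Iterate this substitution from $(X_0,Y_0)=(1,0)$ to obtain pairs $(X_j,Y_j)$, and put $Z_j=X_j+Y_j$. Then $\cP_n(1,0)=\prod_jZ_j^{n_j}$. By induction $X_j=(1+x)^{p^j-1}$. Since $(1+x)^m-1=x\phi$, we get $Z_{j+1}=Z_j^p+(1+x)\phi X_j^p$. This proves (ii).

For (iii), work modulo $z^p-1$ and put $\kappa=\prod_{i=1}^{p-1}(1+xz^i)$. Then $\kappa_{n,l}\equiv\kappa^l$. By Corollary \ref{cor: betti}, $Q_{n-pl,0}\equiv((\kappa-1)/x)^{q-l}$. So (i) gives
$$P_{n,0}\equiv\cP_q\Big(\kappa,\ \frac{\kappa-1}{x}\Big)\pmod{z^p-1},$$
and the right side does not depend on $r$.
\end{proof}

\begin{cor}
Let $n=\sum_jn_jp^j$ in base $p$. The ideal $\tI_n$ has exactly $\prod_j a_j^{n_j}$ minimal generators, where $a_0=1$ and $a_{j+1}=a_j^p+p-1$. Its projective dimension is $n-\sum_jn_j$, and the cofixed space $M_n$ has depth $\sum_jn_j$.
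\end{cor}

\begin{proof}
We have $Z_j(0)=a_j$, and $\deg Z_j=p^j-1$ by induction. The depth follows from the Auslander--Buchsbaum formula.
\end{proof}

\begin{example}
Let $p=2$. Then $Z_1=2+x$ and $Z_2=5+7x+4x^2+x^3$. Theorem \ref{thm: integral}(i) gives
\begin{align*}
P_{4,0}&=z^6+(z+z^3)(1+xz^3)+(1+z^2+xz^2)(1+xz)(1+xz^3),\\
P_{5,0}&=z^{10}+(z^3+z^5)(1+xz^5)+(1+z^2+xz^2)(1+xz^3)(1+xz^5).
\end{align*}
These agree with the two Betti tables computed by machine in \cite[\S1]{P}. The ideals $\tI_2$, $\tI_4$, $\tI_8$ and $\tI_{16}$ have $2$, $5$, $26$ and $677$ minimal generators.
\end{example}

\begin{thebibliography}{9}

\bibitem{CMSS}
A. Conner, M. Micha{\l}ek, M. Schindler and B. Szendr\H{o}i, \emph{Polynomial systems admitting a simultaneous solution}, arXiv:2306.02085.

\bibitem{DP}
H. Derksen and A. Pevzner, \emph{Syzygies of the transfer ideal of the symmetric group}, arXiv:2604.27341.

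\bibitem{EK}
S. Eliahou and M. Kervaire, \emph{Minimal resolutions of some monomial ideals}, J. Algebra \textbf{129} (1990), 1--25.

\bibitem{FJMMT}
B. Feigin, M. Jimbo, T. Miwa, E. Mukhin and Y. Takeyama, \emph{Symmetric polynomials vanishing on the diagonals shifted by roots of unity}, arXiv:math/0209126.

\bibitem{HRS}
J. Haglund, B. Rhoades and M. Shimozono, \emph{Ordered set partitions, generalized coinvariant algebras, and the Delta Conjecture}, Adv. Math. \textbf{329} (2018), 851--915.

\bibitem{LT}
D. Laksov and A. Thorup, \emph{A determinantal formula for the exterior powers of the polynomial ring}, Indiana Univ. Math. J. \textbf{56} (2007), 825--845.

\bibitem{P}
A. Pevzner, \emph{Symmetric group fixed quotients of polynomial rings}, arXiv:2301.13377.

\end{thebibliography}

\end{document}
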